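\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{\bf Minimal band representations of unitary and normal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $p$ and $q$ we determine which normal operators have a semi-infinite
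matrix with $p$ lower and $q$ upper diagonals in some orthonormal basis. For a
unitary operator whose continuous part has multiplicity $m$, the condition is
$m(p+q)+\eps\min\{p,q\}\le pq$, where $\eps\in\{0,1\}$ records whether there
are infinitely many eigenvectors in excess of multiplicity $m$. For a normal
operator, $m(p+q)$ is replaced by the weighted degree of an algebraic curve
that carries the continuous spectrum. This gives the exact least number of
diagonals of each operator, and it contains the theorem of Cantero, Moral and
Vel\'azquez on the minimality of five-diagonal representations. We also extend
their block decomposition theorem to a rank inequality valid for all $p,q$,
and we classify the unitary operators with a doubly infinite representation of
any given band shape.
\end{abstract}

\noindent{\it Mathematics Subject Classification}: 47B15, 47B36, 42C05.

\section{Introduction}

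A band matrix turns an operator into a recurrence with a fixed number of
terms, and one would like to know how short a good choice of basis can make
this recurrence. We call a matrix $(c_{i,j})$ $(p,q)$-diagonal if $c_{i,j}=0$
whenever $i-j>p$ or $j-i>q$, so that it has $p+q+1$ diagonals. Unless
otherwise stated, a representation of an operator is its matrix in an
orthonormal basis indexed by $\N$.

A self-adjoint operator with simple spectrum is represented by a Jacobi
matrix. A unitary operator with simple spectrum is represented by a
five-diagonal CMV matrix \cite{CMV03}, a form that goes back to \cite{BGE,Wa}
(see \cite{Si07} for the history). Following the tri-diagonal case in
\cite{BHJ}, Cantero, Moral and Vel\'azquez \cite[Theorem 3.9]{CMV05} proved
that a finite or semi-infinite $(p,q)$-diagonal unitary matrix with
$\min\{p,q\}=1$ splits into blocks of order at most $p+q$. Hence, if direct
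sums of band matrices are admitted, five is the least number of diagonals that
serves for all unitary operators. The result is quoted in this form in later
work \cite{KN,Si07,MT}. It gives no restriction when $p,q\ge2$, and it does not
say how many diagonals a single matrix needs in order to represent a given
operator. Block CMV matrices \cite{Si07} give upper bounds for this number.

For normal operators there are results in both directions. Shulman, and Fong
and Wu \cite{FW}, showed that the spectral measure of a normal direct sum of
band matrices is concentrated on a set of planar measure zero (for these two
works we rely on the account in \cite[Section 1.2]{MT}). On the other hand,
orthogonalizing the vectors $N^iN^{*j}v$ in order of total degree brings a
normal matrix $N$ with spectrum on an algebraic curve to a band form, whose
width is controlled by the degree of the curve. This is due to Elsner and
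Ikramov \cite{EI}; see also \cite{Hu,Ik}.

Here we give a necessary and sufficient condition for every band shape. In
Section 2 we attach to a normal operator $N$ a polynomial $\chi_N(z,w)$, which
lists with multiplicities the algebraic curves carrying its continuous
spectrum, and a number $\eps(N)\in\{0,1\}$, which depends on its eigenvalues.
The main result, Theorem \ref{MAIN}, states that for $p,q\ge1$ a
$(p,q)$-diagonal representation exists if and only if $\chi_N$ is defined and
$$
\deg_{p,q}\chi_N+\eps(N)\min\{p,q\}\le pq ,
$$
where $z$ has weight $p$ and $w$ has weight $q$. Section 3 contains the proof
and the following consequences.

\noindent -- A unitary operator whose continuous part has multiplicity $m\ge1$
needs exactly $4m+1+2\eps$ diagonals. If $m$ is infinite it has no band
representation.

\noindent -- A normal operator is a direct sum of $(p,q)$-diagonal matrices
exactly when its continuous part lives on countably many algebraic curves of
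weighted degree at most $pq$. For the unit circle this says $p+q\le pq$, which
is the minimality theorem of \cite{CMV05}.

In Section 4 we bound the ranks of the off-diagonal blocks of any unitary band
matrix. The block decomposition of \cite{CMV05} is the case $\min\{p,q\}=1$ of
this bound. In Section 5 we use it to solve the classification problem for
doubly infinite unitary matrices. The doubly infinite problem for general
normal operators is not solved here.

Several ingredients are borrowed. Finding a polynomial relation between
commuting band matrices by counting dimensions is a classical argument of
Burchnall--Chaundy type, and Proposition \ref{EXIST} starts from a weighted
version of the process in \cite{EI,Hu}. The index used in Sections 4 and 5 is
that of \cite{Ki,GNVW}. That a non-zero index forces absolutely continuous
spectrum on the whole circle is known \cite{ABJ}, and our bound on the singular
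multiplicity is in the spirit of Kac's theorem \cite{Si05}. The ordering of the
basis in Section 5 is a two-period pinwheel schedule, as in \cite{HRTV}.

We close with the notation. Hilbert spaces are separable and operators are
bounded. We put $R=\C[z,w]$ and, for $P\in R$,
$$
Z(P)=\{\lambda\in\C:P(\lambda,\overline\lambda)=0\}.
$$
The weighted degree $\deg_{p,q}P$ is the largest value of $pi+qj$ over the
monomials $z^iw^j$ of $P$. A normal operator $N$ on $\cH$ makes $\cH$ an
$R$-module through $Pv=P(N,N^*)v$. The smallest reducing subspace containing a
set $E$ is $[E]$, and $[v]=\overline{Rv}$ is called a cyclic subspace. The
multiplicity of $N$ is the least number of cyclic subspaces with orthogonal sum
$\cH$. The continuous part $N_c$ is the restriction of $N$ to the orthogonal
complement $\cH_c$ of its eigenvectors, and $m(N)$ is the multiplicity of
$N_c$. Finally, $S$ is the bilateral shift, $\cong$ between operators is
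unitary equivalence, and $x_+=\max\{x,0\}$.

\section{Representations of normal operators and algebraic curves}

By the spectral theorem, $Pv=0$ if and only if the spectral measure of $v$ is
concentrated on $Z(P)$. Also, two polynomials without a common factor have
finitely many common zeros. Therefore, if $A$ and $B$ are non-proportional
irreducible polynomials, their kernels in $\cH_c$ are orthogonal.

\begin{defn}
Let $P=P_1\cdots P_r$ be a non-zero polynomial, with its irreducible factors
repeated according to multiplicity. We say that $P$ carries $N$ if
$\cH=[v_1]\oplus\dots\oplus[v_r]$ with $P_kv_k=0$, zero vectors being allowed.
We say that $N$ is of finite type if some polynomial carries $N_c$. In this
case we set
$$
\chi_N=\prod_A A^{m_A},
$$
where $A$ runs over the irreducible polynomials, up to constant factors, and
$m_A$ is the multiplicity of $N$ on $\cH_c\cap\ker A(N,N^*)$. We put
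$\eps(N)=0$ if $\chi_N$ carries the restriction of $N$ to a reducing subspace
of finite codimension, and $\eps(N)=1$ otherwise.
\end{defn}

Thus $N$ is of finite type when $N_c$ has finite multiplicity and its spectrum
lies on an algebraic curve. If $N$ is pure point, $\chi_N=1$. The eigenvalues
in a cyclic subspace are simple, and a cyclic subspace of $\cH_c$ remains
cyclic when eigenvectors with distinct eigenvalues are added to it. It follows
that
$$
\eps(N)=0\iff
\sum_{\lambda\in\C}\Big(\dim\ker(N-\lambda)-\sum_{A:\,\lambda\in Z(A)}m_A\Big)_+<\infty .
$$
In particular, a unitary operator $U$ is of finite type when $m(U)<\infty$, and
then
\begin{equation}\label{UNIT}
\chi_U=(zw-1)^{m(U)},\qquad
\eps(U)=0\iff\sum_\lambda\big(\dim\ker(U-\lambda)-m(U)\big)_+<\infty .
\end{equation}

\begin{lem}\label{CHI}
Let $N$ be of finite type.
\begin{enumerate}
\item $\chi_N$ carries $N_c$, and it divides every polynomial that carries the
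restriction of $N$ to a reducing subspace $\cK\supset\cH_c$.
\item If $z^iw^j$ appears in $\chi_N$, so does $z^jw^i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\cK=\bigoplus_k[v_k]$ with $P_kv_k=0$, and let $v_k'$ be the projection of
$v_k$ on $\cH_c$. Then $\cH_c=\bigoplus_k[v_k']$, and the kernel of $A$ in
$\cH_c$ is the sum of those $[v_k']$ with $P_k$ proportional to $A$. So $m_A$ is
at most the number of such $k$, and these kernels span $\cH_c$. This gives 1.
If $m_A>0$, then $Z(A)$ is infinite. The irreducible polynomial
$\overline{A(\overline w,\overline z)}$ defines the same set, so it is
proportional to $A$. This gives 2.
\end{proof}

The existence of a band representation is an algebraic property, which we now
isolate. In the rest of this section and in the next one, $p,q\ge1$ are fixed
and $\deg$ means $\deg_{p,q}$.

\begin{defn}
A flag of an $R$-module $M$ is a chain of subspaces
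$0=F_0\subset F_1\subset\cdots$ with union $M$ such that, for all $n\ge1$,
$$
\dim F_n/F_{n-1}\le1,\qquad zF_n\subset F_{n+p},\qquad wF_n\subset F_{n+q}.
$$
An index $n$ with $F_n=F_{n-1}$ is a gap.
\end{defn}

\begin{lem}\label{FLAG}
A normal operator on an infinite-dimensional space $\cH$ has a
$(p,q)$-diagonal representation if and only if some dense submodule of $\cH$
has a flag.
\end{lem}

\begin{proof}
The matrix of $N$ in a basis $(e_n)$ is $(p,q)$-diagonal exactly when the
spaces $F_n=\spn\{e_1,\dots,e_n\}$ satisfy $NF_n\subset F_{n+p}$ and
$N^*F_n\subset F_{n+q}$. Conversely, deleting the gaps of a flag and
renumbering preserves these inclusions. We then choose a unit vector $e_n$ in
each $F_n\ominus F_{n-1}$.
\end{proof}

\begin{lem}\label{OPS}
Let $(F_n)$ be a flag of $M$ with $\gamma\le\infty$ gaps, and let $M'$ be a
submodule.
\begin{enumerate}
\item $M/M'$ has a flag with at least $\gamma$ gaps.
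\item $(F_n\cap M')$ is a flag of $M'$. It has infinitely many gaps if
$\dim M/M'=\infty$.
\item $M'\oplus M/M'$ has a flag with $\gamma$ gaps.
\item $M\oplus D$ has a flag if the module $D$ has a basis of at most $\gamma$
common eigenvectors of $z$ and $w$.
\item $M$ has flags with arbitrarily many gaps.
\end{enumerate}
\end{lem}

\begin{proof}
For 1 take the images $\widetilde F_n$ of the $F_n$ in $M/M'$. We have
$\dim(F_n\cap M')+\dim\widetilde F_n=\dim F_n\le n$. Hence $(F_n\cap M')$ has at
least $\dim\widetilde F_n$ gaps among its first $n$ indices, which gives 2. The
same identity shows that $(F_n\cap M')\oplus\widetilde F_n$ is the flag
required in 3. For 4 insert one eigenvector at each gap until they are
exhausted. For 5 shift the indices.
\end{proof}

\section{Band matrices and weighted degree}

Throughout this section we write
$$
g=\gcd(p,q),\quad p=gp',\quad q=gq',\quad X=z^{q'},\quad Y=w^{p'} .
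$$
All weighted degrees are multiples of $g$, and $\deg X=\deg Y=pq/g$. The next
two propositions decide when a direct sum of coordinate rings of curves has a
flag. In both, $P_1,\dots,P_r$ are non-constant polynomials and
$$
P=P_1\cdots P_r,\qquad M=R/(P_1)\oplus\dots\oplus R/(P_r).
$$

\begin{prop}\label{EXIST}
If $\deg P\le pq$, then $M$ has a flag. If $\deg P\le pq-\min\{p,q\}$, then $M$
has a flag with infinitely many gaps.
\end{prop}

\begin{proof}
The case $r=0$ is trivial. The ideals $(P_1\cdots P_k)$ filter $R/(P)$ with
successive quotients $R/(P_k)$. By repeated use of Lemma \ref{OPS}.3, it is
enough to prove both statements for $R/(P)$.

Suppose first that $\deg P<pq$. Order the Laurent monomials by weighted degree,
breaking ties by the exponent of $z$. This total order is compatible with
multiplication. Let $\fl$ be the largest monomial of $P$, and let
$\fs_1<\fs_2<\cdots$ be the monomials of $R$ not divisible by $\fl$. They form a
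basis of $R/(P)$, and each monomial $\fm\in R$ is congruent to a combination of
those $\fs_n\le\fm$. Put $F_n=\spn\{\fs_1,\dots,\fs_n\}$. To obtain
$zF_n\subset F_{n+p}$ it suffices to show that each interval $(\fm,z\fm]$
contains at most $p$ of the $\fs_n$.

For a Laurent monomial $\fm$, let $\sigma(\fm)$ be the number of monomials of
$R$ that are at most $\fm$. The number of $\fs_n\le\fm$ is
$\sigma(\fm)-\sigma(\fm/\fl)$. Separating the monomials divisible by $z$ gives
$$
\sigma(z\fm)-\sigma(\fm)=\#\{j\ge0:w^j\le z\fm\}.
$$
So the number of $\fs_n$ in $(\fm,z\fm]$ equals
$\#\{j\ge0:z\fm/\fl<w^j\le z\fm\}$. If it exceeded $p$ we would have $w^p<\fl$,
contrary to $\deg\fl<pq$. In the same way, $\fl<z^q$ gives
$wF_n\subset F_{n+q}$.

Suppose next that $\deg P=pq$. The part of $P$ of top weighted degree is a form
of degree $g$ in $X,Y$, so it factors as $L_1\cdots L_g$ with $L_k$ linear in
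$X,Y$. Let $R_n$ be the space of weighted homogeneous polynomials of degree $n$,
and let $R_{<n}$ be the space of polynomials of degree less than $n$. For
$n=0,g,2g,\dots$ and $0\le k\le g$, define $F_{n+k}$ as the image in $R/(P)$ of
$$
R_{<n}+\big(R_n\cap L_{k+1}\cdots L_g\,R\big).
$$
For $k=0$ this is the image of $R_{<n}$, because $L_1\cdots L_g$ is congruent
modulo $P$ to a polynomial of lower degree. Hence $F_0=0$ and the two
definitions at each positive multiple of $g$ agree. Since $g$ divides $p$ and
$q$, we have $zF_{n+k}\subset F_{n+k+p}$ and $wF_{n+k}\subset F_{n+k+q}$.
Finally, $F_{n+k}/F_{n+k-1}$ is a quotient of a homogeneous component of
$R/(L_k)$. Such a component has dimension at most one, since every non-zero
space $R_l$ consists of the products of a fixed monomial with the forms of a
fixed degree in $X,Y$.

For the second statement we may assume $p\le q$. Then $\deg zP\le pq$, so
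$R/(zP)$ has a flag. Its submodule $(z)/(zP)$ is isomorphic to $R/(P)$ and has
infinite codimension, so Lemma \ref{OPS}.2 applies.
\end{proof}

A comparison of growth rates would prove the first half of the converse. The
second half needs a local argument, because the gaps may be arbitrarily sparse.

\begin{prop}\label{OBSTR}
If $M$ has a flag, then $\deg P\le pq$. If $M$ has a flag with infinitely many
gaps, then $\deg P\le pq-\min\{p,q\}$.
\end{prop}

\begin{proof}
We may assume $p\le q$. Replacing $z,w$ by $z-z_0,w-w_0$ changes neither flags
nor degrees, so we may also assume $P(0,0)\ne0$. Then $z$ and $w$ act
injectively on $M$.

Let $t>p$ and $E=F_{t-1}$. Put $\kappa=p'(q-1)$ if $t$ is a gap, and
$\kappa=p'q$ otherwise. We claim that
\begin{equation}\label{STEP}
\dim(XE+YE)\le\dim YE+\kappa .
\end{equation}
Define a walk by $n_0=t-1$ and
$$
n_{i+1}=\begin{cases}n_i+q&\text{if }n_i<t,\\ n_i-p&\text{if }n_i\ge t.\end{cases}
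$$
It stays in $[t-p,t+q-1]$, and each step adds $q$ modulo $p+q$. It therefore
returns to $n_0$ after $p'+q'$ steps, of which $p'$ go up and $q'$ go down. Let
$x_i$ and $y_i$ count the up and down steps among the first $i$, and set
$$
V_i=z^{y_i}w^{p'-x_i}F_{n_i},\qquad 0\le i\le p'+q' .
$$
Then $V_0=YE$ and $V_{p'+q'}=XE$. At a down step, $zF_{n_i-p}\subset F_{n_i}$
gives $V_{i+1}\subset V_i$. At an up step, $wF_{n_i}\subset F_{n_i+q}$ gives
$V_i\subset V_{i+1}$, with codimension $\dim F_{n_i+q}-\dim F_{n_i}\le q$. Since
$p\le q$, every up step satisfies $n_i<t\le n_i+q$, so this codimension is at
most $q-1$ when $t$ is a gap. Thus $\dim\sum_iV_i\le\dim V_0+\kappa$, which
proves (\ref{STEP}).

By (\ref{STEP}), each space $X^iY^{s-i}E$ adds at most $\kappa$ dimensions to
$X^{i-1}Y^{s-i+1}E$. Hence, for every $s$,
\begin{equation}\label{UPPER}
\dim\sum_{i=0}^sX^iY^{s-i}E\le\dim E+s\kappa .
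\end{equation}

We now bound the left side from below. Let $d_k=\deg P_k$. Every large multiple
of $g$ is the degree of a monomial, so we can fix monomials $f_0,f_1,\dots$ with
$\deg f_l=\deg f_0+lg$. Take $t$ so large that, for every $k$, the space $E$
contains the classes of the $f_l$ with $l<d_k/g$ in the $k$-th summand of $M$.
The monomials
$$
X^iY^{s-i}f_l,\qquad 0\le i\le s,\quad 0\le l<d_k/g,
$$
are distinct, and their degrees differ by less than $d_k$. Since
$P_k(0,0)\neq0$, every non-zero multiple of $P_k$ has two monomials whose
degrees differ by at least $d_k$. So these monomials are linearly independent
modulo $P_k$, and the left side of (\ref{UPPER}) is at least $(s+1)\deg P/g$.
Letting $s\to\infty$ gives $\deg P\le g\kappa$. This is at most $pq$, and it is
$pq-p$ if $t$ can be chosen to be a gap.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{MAIN}
Let $N$ be a normal operator on an infinite-dimensional space and let
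$p,q\ge1$. Then $N$ has a $(p,q)$-diagonal representation if and only if it is
of finite type and
\begin{equation}\label{COND}
\deg_{p,q}\chi_N+\eps(N)\min\{p,q\}\le pq .
\end{equation}
\end{thm}

\begin{proof}
Assume (\ref{COND}) and factor $\chi_N=P_1\cdots P_r$ into irreducibles. We have
$$
\cH=[v_1]\oplus\dots\oplus[v_r]\oplus\overline D,\qquad P_kv_k=0,
$$
where $D$ is the linear span of an orthonormal family of eigenvectors, which is
finite if $\eps(N)=0$. By Proposition \ref{EXIST} and Lemma \ref{OPS}.5, the
module $\bigoplus_kR/(P_k)$ has a flag with at least $\dim D$ gaps. So does its
quotient $\bigoplus_kRv_k$. By Lemma \ref{OPS}.4 the dense submodule
$\bigoplus_kRv_k\oplus D$ has a flag, and Lemma \ref{FLAG} gives the
representation.

Conversely, let $(F_n)$ be a flag of a dense submodule $M\subset\cH$. If
$v\in F_n$, the monomials of degree at most $s$ map $v$ into $F_{n+s}$. Their
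number grows quadratically in $s$, so $Av=0$ for some non-zero $A\in R$. As only
the set $Z(A)$ matters, we can take $A$ without repeated factors.

Consider the submodules of $M$ of the form
$$
M_0=Rv_1\oplus\dots\oplus Rv_r,\qquad Rv_k\simeq R/(P_k),\quad P_k\text{ irreducible},
$$
where the sum is algebraically direct and $r=0$ is allowed. By Lemma \ref{OPS}.2
and Proposition \ref{OBSTR}, the product $P=P_1\cdots P_r$ satisfies
$\deg P\le pq$. We can therefore choose $M_0$ with $r$ maximal. Let
$\cK=\overline{M_0}$, which is a reducing subspace.

We claim that $\cH_c\subset\cK$. Let $0\ne v\in M$ be annihilated by a product
$A=A_1\cdots A_s$ of distinct irreducibles. The vector $u_i=(A/A_i)v$ is
annihilated by $A_i$. There is $Q_i\notin(A_i)$ with $Q_iu_i\in M_0$, for
otherwise $Ru_i\simeq R/(A_i)$ could be added to $M_0$ as a further direct
summand. So the projection $v'$ of $v$ on $\cK^\perp$ is annihilated by $A$ and
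by all the polynomials $Q_iA/A_i$. These have finitely many common zeros, since
$Q_iA/A_i$ is coprime to $A_i$. Hence $v'$ is a finite sum of eigenvectors. The
vectors $v'$ are dense in $\cK^\perp$, and the claim follows.

The subspace $[v_1,\dots,v_k]\ominus[v_1,\dots,v_{k-1}]$ is generated by the
projection of $v_k$ on it, and $P_k$ annihilates this projection. Thus $P$
carries $N|_\cK$. It follows that $N$ is of finite type and, by Lemma \ref{CHI},
that $\chi_N$ divides $P$. In particular, $\deg\chi_N\le pq$.

It remains to show that $\eps(N)=0$ when $\deg\chi_N>pq-\min\{p,q\}$. In this
case $P/\chi_N$ has degree less than $\min\{p,q\}$, so it is constant and
$\chi_N$ carries $N|_\cK$. By Proposition \ref{OBSTR}, the flag $(F_n\cap M_0)$
has finitely many gaps. By Lemma \ref{OPS}.2, $M_0$ has finite codimension in
$M$. Hence $\cK$ has finite codimension in $\cH$, and $\eps(N)=0$.
\end{proof}

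The cases $p=0$ and $q=0$ are elementary. A finite-dimensional invariant
subspace of a normal operator is spanned by eigenvectors, so these cases occur
exactly for pure point operators. For unitary operators, (\ref{UNIT}) turns the
theorem into the following statement.

\begin{cor}\label{UNITARY}
For $p,q\ge1$, a unitary operator $U$ on an infinite-dimensional space has a
$(p,q)$-diagonal representation if and only if $m(U)<\infty$ and
$$
m(U)(p+q)+\eps(U)\min\{p,q\}\le pq .
$$
In particular, it has a $(2,2)$-diagonal representation if and only if it is
pure point or has simple spectrum on a reducing subspace of finite codimension.
\end{cor}

The minimal representations of each individual operator can be read off as
well.

\begin{cor}\label{NUMBER}
Let $N$ be of finite type and not pure point, and let $d$ be the ordinary total
degree of $\chi_N$. The least number of diagonals in a representation of $N$ is
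$2d+1+2\eps(N)$, and it is attained with $p=q=d+\eps(N)$. For a unitary operator
this number is $4m(U)+1+2\eps(U)$.
\end{cor}

\begin{proof}
Since $\deg_{p,p}\chi_N=pd$, the choice $p=q=d+\eps(N)$ satisfies (\ref{COND}).
Conversely, let $(p,q)$ satisfy (\ref{COND}), with $p\le q$, say, and put
$s=p+q$. By Lemma \ref{CHI}.2, $\deg_{p,q}\chi_N\ge ds/2$. If $\eps(N)=0$, then
$ds/2\le pq\le s^2/4$, so $s\ge2d$. If $\eps(N)=1$, then
$$
ds/2\le p(q-1)\le(s-1)^2/4<s(s-1)/4,
$$
so $s\ge2d+2$.
\end{proof}

Next we admit direct sums, as in \cite{CMV05,FW}.

\begin{cor}\label{SUMS}
For $p,q\ge1$, a normal operator $N$ is unitarily equivalent to a direct sum of
finite or semi-infinite $(p,q)$-diagonal matrices if and only if the spectral
measure of $N_c$ is concentrated on a countable union of sets $Z(A)$ with
$A\ne0$ and $\deg_{p,q}A\le pq$.
\end{cor}

\begin{proof}
For necessity, apply Theorem \ref{MAIN} to each infinite summand. For
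sufficiency, we may take the polynomials $A$ irreducible. Then $\cH_c$ is an
orthogonal sum of cyclic subspaces, each annihilated by some $A$. On such a
subspace $\chi=A$ and $\eps=0$, so the theorem applies. The eigenvectors give
blocks of order one.
\end{proof}

For a unitary operator that is not pure point, the condition becomes
$p+q\le pq$, that is, $p,q\ge2$. This is \cite[Corollary 3.10]{CMV05}. The
corollary also shows that planar measure zero is far from sufficient.
Multiplication by the variable on the arc $\{x+ie^x:0\le x\le1\}$, with arc
length as the measure, is not a direct sum of band matrices, because this arc
meets each algebraic curve in a finite set.

\medskip
\noindent{\bf Example.} The operator $S\oplus I$, with $I$ the identity of
$\ell^2$, has $m=\eps=1$. It has no $(2,2)$-diagonal or $(2,3)$-diagonal
representation, but it has $(3,3)$-diagonal and $(2,4)$-diagonal ones. A unitary
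operator with $m=2$ and $\eps=0$ has a $(p,q)$-diagonal representation exactly
when $(p-2)(q-2)\ge4$. The minimal shapes are $(4,4)$, $(3,6)$ and $(6,3)$. If
$\cH=[v_1]\oplus[v_2]$, the shape $(3,6)$ comes from orthogonalizing
$$
v_1,\ v_2,\ U^{-1}v_1,\ Uv_1,\ Uv_2,\ U^{-1}v_2,\
U^2v_1,\ U^2v_2,\ U^{-2}v_1,\ U^3v_1,\ U^3v_2,\ U^{-2}v_2,\ \dots
$$

\section{Off-diagonal blocks of unitary band matrices}

The theorem of \cite{CMV05} also describes the matrix itself, and this
description extends to all band shapes. Let $U$ be a $(p,q)$-diagonal unitary
matrix on $\ell^2(\Z)$, with $p,q\ge1$. Finite and semi-infinite matrices are
included by adding an identity matrix. From now on $F_n$ is the closed span of
$\{e_j:j\le n\}$, so that
$$
F_{n-q}\subset UF_n\subset F_{n+p}.
$$
The ranks of the blocks $\{i>n,\ j\le n\}$ and $\{i\le n,\ j>n\}$ of $U$ are,
respectively,
$$
a_n=\dim\frac{F_n+UF_n}{F_n},\qquad b_n=\dim\frac{F_n}{F_n\cap UF_n}.
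$$
For $l\le n-q$ we have $a_n-b_n=\dim(UF_n/F_l)-\dim(F_n/F_l)$. So
$\nu=a_n-b_n$ does not depend on $n$. It is the index of $U$.

\begin{thm}\label{RANK}
For every $t\in\Z$,
$$
\sum_{n=t}^{t+q-1}a_n+\sum_{n=t-p}^{t-1}b_n\le pq .
$$
If $e_t$ is an eigenvector of $U$, the bound improves to $pq-\min\{p,q\}$.
\end{thm}

\begin{proof}
Call $j$ rising if $Ue_j\notin F_j+UF_{j-1}$, and falling if
$Ue_j\in F_{j-1}+UF_{j-1}$. No index is both. If $e_j$ is an eigenvector, then
$j$ is neither, since $Ue_j$ lies in $F_j$ and is orthogonal to $F_{j-1}$ and to
$UF_{j-1}$.

The chain $F_n+UF_j$, $n-p\le j\le n$, goes from $F_n$ to $F_n+UF_n$. It grows
by at most one dimension at each step, and only when $j$ is rising. So $a_n$ is
at most the number of rising indices in $(n-p,n]$.

The chain $F_n\cap UF_j$, $n\le j\le n+q$, goes from $F_n\cap UF_n$ to $F_n$. It
also grows by at most one dimension at each step. If it grows at $j>n$, then
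$Ue_j\in F_n+UF_{j-1}$, so $j$ is falling. Hence $b_n$ is at most the number of
falling indices in $(n,n+q]$.

Add these bounds over the stated ranges of $n$, and let
$$
\omega(j)=\#\{(x,y):0\le x<q,\ 0\le y<p,\ j=t+x-y\}.
$$
A rising index $j$ is counted $\omega(j)$ times, through $n=t+x$ and $j=n-y$. A
falling index $j$ is also counted $\omega(j)$ times, through $n=t-1-y$ and
$j=n+1+x$. Since $\sum_j\omega(j)=pq$ and $\omega(t)=\min\{p,q\}$, both
statements follow.
\end{proof}

\begin{cor}
In a finite or semi-infinite $(p,q)$-diagonal unitary matrix $a_n=b_n$, and any
$p+q$ consecutive ranks $a_n$ add up to at most $pq$.
\end{cor}

If $\min\{p,q\}=1$, then $pq<p+q$. One of every $p+q$ consecutive ranks must
then vanish, and the matrix splits into blocks of order at most $p+q$. This is
\cite[Theorem 3.9]{CMV05}. For $p=q=2$, CMV matrices attain the bound.

\section{Doubly infinite unitary matrices}

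Reversing a basis indexed by $\Z$ interchanges $p$ and $q$, so we assume
$1\le p\le q$. Keeping the notation of Section 4, we put
$$
k=|\nu|,\qquad r_n=\min\{a_n,b_n\},\qquad
\beta_\pm=\liminf_{n\to\pm\infty}r_n,\qquad
\beta=\Big\lfloor\frac{p(q-k)}{p+q}\Big\rfloor .
$$
Theorem \ref{RANK} gives
\begin{equation}\label{WINDOW}
\sum_{n=t-p}^{t+q-1}r_n\le
\begin{cases}
p(q-k)&\text{always},\\
p(q-k-1)&\text{if $e_t$ is an eigenvector}.
\end{cases}
\end{equation}
In particular, $k\le q$ and $\beta_\pm\le\beta$. We study $U$ through the
subspaces generated by
$$
E=\spn\{e_j:n<j\le n'\},\qquad n\le-q,\quad n'\ge q .
$$

\begin{lem}\label{SPEC}
We have $U|_{[E]}\cong S^{\oplus k}\oplus V_E$, where $V_E$ has multiplicity at
most $r_n+r_{n'}$ on a reducing subspace of finite codimension. Moreover,
$U\cong S^{\oplus k}\oplus V$ with $m(V)=\sup_Em(V_E)\le\beta_++\beta_-$.
\end{lem}

\begin{proof}
Let $\Pi_E$ be the orthogonal projection on $E$ and let $L=\Pi_EU(E^\perp)$.
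Then
$$
\dim L\le a_n+b_{n'}=r_n+r_{n'}+k,\qquad E\ominus L=E\cap UE .
$$
If $\pi$ is the orthogonal projection on $[L]^\perp$, then
$\pi E=\pi(E\cap UE)\subset U\pi E$. So the finite-dimensional space $\pi E$
reduces $U$, and $[E]=[L]\oplus\pi E$. It is thus enough to study $U|_{[L]}$.

The compression of $U$ to $F_n$ has Fredholm index $\nu$, and $U$ differs by
finite rank from the direct sum of its compressions to $F_n$ and $F_n^\perp$.
The same holds for $n'$. Hence, for $|\zeta|<1$, the compressions of $U-\zeta$
to $F_n$ and to $F_{n'}^\perp$ are Fredholm, with indices $\nu$ and $-\nu$. One
of them has a kernel of dimension at least $k$. For $x$ in this kernel, the band
structure shows that $y=(U-\zeta)x$ lies in $E$. As $x\perp E$, we get
$y=\Pi_EUx\in L$. So $L$ has a $k$-dimensional subspace on which
$((U-\zeta)^{-1}y,y)=0$.

Let $\Sigma$ be the compression to $L$ of the spectral measure of $U$, and let
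$W(\zeta)$ be its Poisson integral. Then
$$
(W(\zeta)y,y)=\|y\|^2+2\re\big(\zeta(U-\zeta)^{-1}y,y\big),\qquad y\in L .
$$
By the min-max principle, $W(\zeta)$ has at least $k$ eigenvalues $\ge1$ and at
least $k$ eigenvalues $\le1$.

The multiplicity function of $U|_{[L]}$ is the rank of $d\Sigma/d\tr\Sigma$. We
use two standard facts on radial limits. First, $W$ tends Lebesgue-almost
everywhere to the density of the absolutely continuous part of $\Sigma$. This
density therefore has rank at least $k$. Second, almost everywhere with respect
to the singular part of $\tr\Sigma$, we have $\tr W\to\infty$ and
$W/\tr W\to d\Sigma/d\tr\Sigma$. This limit therefore has rank at most
$\dim L-k$. Consequently, $U|_{[L]}$ is the direct sum of $S^{\oplus k}$ and an
operator of multiplicity at most $\dim L-k\le r_n+r_{n'}$.

As $E$ increases, the multiplicity function of $U|_{[E]}$ increases to that of
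$U$. Letting $n\to-\infty$ and $n'\to\infty$ along indices with $r_n=\beta_-$
and $r_{n'}=\beta_+$ gives the last statement.
\end{proof}

\begin{lem}\label{RESTR}
If $[E]$ has infinite codimension, then $U|_{[E]}\oplus I$ is represented by a
doubly infinite $(p,q)$-diagonal matrix of index $\nu$ for which infinitely many
basis vectors are eigenvectors.
\end{lem}

\begin{proof}
Let $M=\sum_{s\in\Z}U^sE$, a space of finitely supported sequences, and let
$\Pi$ be the orthogonal projection on $F_0$. The commutators of $\Pi$ with
$U^{\pm1}$ have range in $E$, and $\Pi E\subset E$. By induction on $|s|$ we get
$\Pi M\subset M$. So $M$ is the sum of its parts supported on $j\le0$ and on
$j\ge1$.

For $j\ge1$, let $e_j'$ be a unit vector of $M\cap\spn\{e_1,\dots,e_j\}$
orthogonal to $M\cap\spn\{e_1,\dots,e_{j-1}\}$, when there is one. For $j\le0$
proceed in the same way with $\spn\{e_j,\dots,e_0\}$. We take $e_j'=e_j$ for
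$n<j\le n'$. This gives an orthonormal basis $(e_j')_{j\in J}$ of $[E]$, and
$\Z\setminus J$ is infinite because $[E]$ has infinite codimension.

The closed span $F_l'$ of $\{e_j':j\le l\}$ satisfies
$$
F_l'=\overline{M\cap F_l}\quad(l\ge n),\qquad
[E]\ominus F_l'=\overline{M\cap F_l^\perp}\quad(l\le n').
$$
We obtain $UF_l'\subset F_{l+p}'$ and $U^*F_l'\subset F_{l+q}'$ from the first
identity when $l\ge n$, and from the second, by taking adjoints, when $l<n$. So
the matrix $((Ue_j',e_i'))_{i,j\in J}$, completed by the identity on
$\Z\setminus J$, is $(p,q)$-diagonal. It agrees with $U$ for $-q<i,j\le q$, so
it has the same $a_0$ and $b_0$.
\end{proof}

\begin{thm}\label{TWO}
Let $1\le p\le q$. A unitary operator $U$ on an infinite-dimensional space has a
$(p,q)$-diagonal matrix in an orthonormal basis indexed by $\Z$ if and only if
either $U\cong S^{\oplus q}$, or
$$
U\cong S^{\oplus k}\oplus U_+\oplus U_-,\qquad 0\le k<q,
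$$
where $U_\pm$ are unitary operators, on spaces of any dimension, such that
\begin{equation}\label{HALF}
m(U_\pm)(p+q)+\eps(U_\pm)\,p\le p(q-k).
\end{equation}
\end{thm}

\begin{proof}
{\it Necessity.} Suppose first that $k=q$. Then all $r_n$ vanish by
(\ref{WINDOW}), and $F_{n-q}\subset UF_n\subset F_{n+p}$ forces
$UF_n=F_{n+\nu}$. So $Ue_n$ is a multiple of $e_{n+\nu}$, and
$U\cong S^{\oplus q}$.

Let $k<q$. By Lemma \ref{SPEC}, $U\cong S^{\oplus k}\oplus V$ with
$m(V)\le2\beta$. Inequality (\ref{HALF}) holds for any operator with $m<\beta$,
and for any operator with $m=\beta$ and $\eps=0$. If $m(V)<2\beta$, we split $V$
into a purely continuous operator with $m\le\beta$ and an operator with
$m<\beta$. If $\beta(p+q)\le p(q-k-1)$, any splitting into two operators with
$m\le\beta$ will do. We are left with the case
\begin{equation}\label{TIGHT}
m(V)=2\beta,\qquad \beta(p+q)>p(q-k-1).
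\end{equation}

Choose $E$ with $r_n,r_{n'}\le\beta$ and $m(V_E)=2\beta$. Suppose that $[E]$ has
infinite codimension. Let $U'$ be the matrix given by Lemma \ref{RESTR}, and let
$r_l'$ and $\beta_\pm'$ be its ranks and their lower limits. Since
$U'\cong S^{\oplus k}\oplus V_E\oplus I$, Lemma \ref{SPEC} gives
$2\beta\le\beta_+'+\beta_-'$. As $\beta_\pm'\le\beta$, we conclude that
$r_l'\ge\beta$ for all large $|l|$. Applying (\ref{WINDOW}) to $U'$ at a
distant eigenvector gives $\beta(p+q)\le p(q-k-1)$, contrary to (\ref{TIGHT}).

So $[E]$ has finite codimension. By Lemma \ref{SPEC}, $U$ is then the direct sum
of $S^{\oplus k}$, a finite matrix and $2\beta$ operators with simple spectrum.
We give $\beta$ of the latter to each of $U_\pm$ and the finite matrix to $U_+$.
Both then satisfy (\ref{HALF}).

\medskip
{\it Sufficiency.} The operator $S^{\oplus q}$ is represented by
$e_n\mapsto e_{n-q}$. Next let $k=0$. If $U_+$ and $U_-$ both act on
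infinite-dimensional spaces, Corollary \ref{UNITARY} represents them on the two
half-lines. Otherwise $U$ itself satisfies (\ref{HALF}), and so does each of its
direct summands. We then split $U$ anew into two infinite-dimensional summands.

Now let $1\le k<q$, and define $\beta$ from $k$ as before. Then
$m(U_\pm)\le\beta<p$. Let
$$
\cB=\{j\in\Z:\lfloor j\beta/p\rfloor>\lfloor(j-1)\beta/p\rfloor\},\qquad
c=\lfloor q-q\beta/p\rfloor .
$$
Any $p$ consecutive integers contain exactly $\beta$ elements of $\cB$, and any
$q$ consecutive integers contain at least $c$ elements of $\Z\setminus\cB$.
Distribute the elements of $\cB$ cyclically among $\beta$ forward tracks, and
those of $\Z\setminus\cB$ among $c$ backward tracks. Consecutive elements differ
by $p$ in a forward track and by at most $q$ in a backward track. We have
$c\ge\beta+k$, with strict inequality if $\beta(p+q)\le p(q-k-1)$.

Decompose the space of $U_\pm$ into $m(U_\pm)$ cyclic subspaces and a subspace
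with an orthonormal basis of eigenvectors, this basis being finite if
$\eps(U_\pm)=0$. Each of these cyclic subspaces $[v]$ has a non-zero continuous
part, so the vectors $U^lv$, $l\in\Z$, are linearly independent. Fix a large
integer $s$. We assign vectors $f_j$ to some of the integers $j$, as follows.

\noindent -- Each copy of $S$ takes a whole backward track, on which we place
its standard basis so that $U$ moves each vector to the preceding position.

\noindent -- Each cyclic subspace $[v]$ of $U_+$ takes the part $j>s$ of one
forward track and of one further backward track. Going to the right, we place
$v,Uv,\dots$ on the former and $U^{-1}v,U^{-2}v,\dots$ on the latter.

\noindent -- Each cyclic subspace $[v]$ of $U_-$ takes the part $j<-s$ of two
such tracks. Going to the left, we place $U^{-1}v,U^{-2}v,\dots$ on the forward
track and $v,Uv,\dots$ on the backward one.

\noindent -- The eigenvectors take unused positions.

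There are enough unused positions. If $\eps(U_+)=1$, then (\ref{HALF}) gives
$m(U_+)<\beta$ or $c>\beta+k$, so some track is free for $j>s$. The same applies
to $U_-$ and $j<-s$. Any finite number of eigenvectors fits in $[-s,s]$ for
large $s$, because only $k$ backward tracks are used there, and either
$\beta\ge1$ or $c=q>k$.

Apart from the eigenvectors, we always have $Uf_j=f_{j'}$ with
$-q\le j'-j\le p$. This includes the steps from $U^{-1}v$ to $v$, because the
first position used in a forward track is within $p$ of $\pm s$, and the first
position used in a backward track is within $q$ of it.

Orthonormalize the vectors $f_j$ in each cyclic subspace in order of increasing
$|j|$. In a cyclic subspace on the right, $U$ maps the span of the $f_i$ with
$i\le j$ into the span of those with $i\le j+p$, and $U^*$ maps it into the span
of those with $i\le j+q$. On the left, the same holds with $i\ge j$, $i\ge j-q$
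and $i\ge j-p$, respectively. So the resulting matrix is $(p,q)$-diagonal. Since
$k\ge1$, the positions used are unbounded in both directions. Renumbering them
by $\Z$ does not increase distances, and this completes the proof.
\end{proof}

\noindent{\bf Example.} For $p=1$, condition (\ref{HALF}) forces $m(U_\pm)=0$.
The doubly infinite $(1,q)$-diagonal unitary matrices therefore represent
exactly $S^{\oplus q}$ and the direct sums of $S^{\oplus k}$, $k<q$, with a pure
point operator. For $q=1$ this is the spectral content of
\cite[Lemma 3.1]{BHJ}. For $p=q=2$, the operators represented are exactly those
with $m(U)\le1$ and those with $m(U)=2$ and $\eps(U)=0$.

\begin{thebibliography}{99}

\bibitem{ABJ} J. Asch, O. Bourget, A. Joye, Engineering stable quantum currents
at bulk boundaries, arXiv:1906.08181.

\bibitem{BHJ} O. Bourget, J.S. Howland, A. Joye, Spectral analysis of unitary
band matrices, Comm. Math. Phys. 234 (2003) 191--227.

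\bibitem{BGE} A. Bunse-Gerstner, L. Elsner, Schur parameter pencils for the
solution of the unitary eigenproblem, Linear Algebra Appl. 154--156 (1991)
741--778.

\bibitem{CMV03} M.J. Cantero, L. Moral, L. Vel\'azquez, Five-diagonal matrices
and zeros of orthogonal polynomials on the unit circle, Linear Algebra Appl. 362
(2003) 29--56.

\bibitem{CMV05} M.J. Cantero, L. Moral, L. Vel\'azquez, Minimal representations
of unitary operators and orthogonal polynomials on the unit circle, Linear
Algebra Appl. 408 (2005) 40--65; arXiv:math/0405246.

\bibitem{EI} L. Elsner, Kh.D. Ikramov, On a condensed form for normal matrices
under finite sequences of elementary unitary similarities, Linear Algebra Appl.
254 (1997) 79--98.

\bibitem{FW} C.K. Fong, P.Y. Wu, Band-diagonal operators, Linear Algebra Appl.
248 (1996) 185--204.

\bibitem{GNVW} D. Gross, V. Nesme, H. Vogts, R.F. Werner, Index theory of one
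dimensional quantum walks and cellular automata, Comm. Math. Phys. 310 (2012)
419--454.

\bibitem{HRTV} R. Holte, L. Rosier, I. Tulchinsky, D. Varvel, Pinwheel
scheduling with two distinct numbers, Theoret. Comput. Sci. 100 (1992) 105--135.

\bibitem{Hu} M. Huhtanen, Orthogonal polyanalytic polynomials and normal
matrices, Math. Comp. 72 (2003) 355--373.

\bibitem{Ik} S.D. Ikramov, Solving systems of linear equations with normal
coefficient matrices and the degree of the minimal polyanalytic polynomial, Mat.
Zametki 104 (2018) 56--61.

\bibitem{KN} R. Killip, I. Nenciu, CMV: the unitary analogue of Jacobi matrices,
arXiv:math/0508113.

\bibitem{Ki} A. Kitaev, Anyons in an exactly solved model and beyond, Ann.
Physics 321 (2006) 2--111.

\bibitem{MT} V. M\"uller, Yu. Tomilov, On interplay between operators, bases,
and matrices, arXiv:2010.09126.

\bibitem{Si05} B. Simon, On a theorem of Kac and Gilbert, J. Funct. Anal. 223
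(2005) 109--115.

\bibitem{Si07} B. Simon, CMV matrices: five years after, arXiv:math/0603093.

\bibitem{Wa} D.S. Watkins, Some perspectives on the eigenvalue problem, SIAM
Rev. 35 (1993) 430--471.

\end{thebibliography}

\end{document}
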